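# Linear systems of smooth ample divisors and scrolls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smooth complex polarized varieties $(X,L)$ of dimension $n$ are studied under the assumption that $|L|$ contains a linear subsystem of dimension $k\ge1$ without singular members. The line bundle $L$ need not be spanned. It is shown that $X$ is covered by lines, that the nef value is an integer not smaller than $(n+k+2)/2$, and that the nef value morphism is a Fano fibration whose general fibre has Picard number one. The pairs with $k\ge n-7$ are classified, for any Picard number. If $L$ is spanned and $k$ is maximal, the bound on the nef value is attained, and $2k\ge n-1$ forces $(X,L)$ to be a scroll. The main ingredient is an estimate for the inverse of the Seidel element of a pencil.

## Introduction

Let $X$ be a smooth complex projective variety of dimension $n\ge2$ and let $L$ be an ample line bundle on $X$. Usually every pencil in $|L|$ has a singular member. The failure of this rule is measured by the *defect* $k=\operatorname{def}(X,L)$, the largest dimension of a linear subsystem of $|L|$ consisting of smooth divisors. Equivalently, the discriminant locus has codimension $k+1$ in $|L|$.

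When $L$ is very ample, which we call the *classical case*, the discriminant locus is the dual variety and much is known if $k>0$. By Landman and Ein, $n-k$ is even and $X$ is covered by lines of anticanonical degree $(n+k+2)/2$, see [E1]. Beltrametti, Fania and Sommese [BFS] showed that these lines span an extremal ray, whose contraction has a general fibre of Picard number one and positive defect. Ein [E2] proved that only scrolls occur for $2k\ge n$, and Ionescu and Russo [IR] extended this to $3k>n+2$.

The ample and spanned case was taken up in [LPS1], [LPS2] and [LM1]. In that setting Lanteri and Muñoz [LM2] proved that, if $k>0$ and $(X,L)\neq(\mathbb P^n,\mathcal O(1))$, then $K_X+(k+2)L$ is not ample. They deduced that $k=n-2$ characterizes scrolls over curves and that $k\ne n-3$. For $k=n-4$ and Picard number one they found only the Grassmannian $\mathbb G(1,4)$ and its hyperplane sections.

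Here we remove spannedness and enlarge the range. Theorem 2.3 shows that, for any ample $L$ with $k>0$, the nef value $\tau$ is an integer satisfying
$$2\tau\ge n+k+2,$$
and the nef value morphism is a fibration in Fano manifolds of Picard number one. Theorem 4.1 classifies the pairs with $k\ge n-7$, assuming neither spannedness nor Picard number one. For spanned $L$ the inequality is an equality (Corollary 2.5), so the bound is optimal. In that case we also show that $(X,L)$ is a scroll in the whole range $2k\ge n-1$ (Theorem 3.3).

The proofs use no singular member of $|L|$. A pencil of smooth divisors is a Hamiltonian fibration over the sphere, so it defines a unit, its Seidel element, in the quantum cohomology of a member. Biran and Jerby [BJ] computed this unit in the classical case and, for $b_2(X)=1$, read off the shape of its inverse from Ein's theorem. In Section 1 we bound the inverse directly, and this produces the lines. A related use of the inverse monodromy in Floer homology appears in [U]. Section 2 then applies Mori theory as in [BSW]. Section 3 combines integral quantum cohomology with the Barth–Larsen theorem. Fedorov [Fe] uses this combination on embedded varieties of small codimension, whereas we apply it to the space of lines through a point.

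We do not classify the general fibres in all dimensions. In the classical case they are conjectured to have defect at most four unless they are linear, see [BJ, §1], and there the bound of [IR] is stronger than Theorem 3.3.

## 0. Background material

**(0.0)** A *polarized manifold* $(X,L)$ is a connected smooth complex projective variety of dimension $n$ with an ample line bundle. We put $h=c_1(L)$ and keep the letters $L,h$ for restrictions. Cohomology has rational coefficients unless otherwise stated.

The pair is a *scroll* over a smooth variety $Z$, possibly a point, if $X=\mathbb P_Z(\mathcal E)$ and $L$ is the tautological bundle. The *nef value* is the least $\tau\geq 0$ such that $K_X+\tau L$ is nef. For $\tau>0$, the *nef value morphism* $f:X\to Z$ is the contraction defined by large multiples of $K_X+\tau L$.

**(0.1)** A linear system $|W|\subseteq|L|$ is *smooth* if the first jet $j_1(s)$ vanishes nowhere for every $0\ne s\in W$. Thus $\operatorname{def}(X,L)$ is the largest dimension of a smooth system. For spanned $L$ this is the defect of [LM2, (0.1)].

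Let $|W|$ be smooth of dimension $k$. Then $W\otimes\mathcal O_X$ is a subbundle of the jet bundle $J_1(L)$, so $k\le n$. If $j\le k$ and $j<n$, any $j$ independent elements of $W$ meet transversally along a connected manifold $X_j$. Moreover $W$ induces on $X_j$ a smooth system of dimension $k-j$.

**(0.2)** A *line* is a map $\mathbb P^1\to X$ of $L$-degree one, up to reparametrization. It is an *$r$-line* if its anticanonical degree is $r$. Lines form a proper family of finite type, and those through a general point $x$ are free [Ko, II.3].

Hence the $r$-lines with a marked point sent to $x$ form a smooth projective scheme $\mathcal L_x$, which is empty or of pure dimension $r-2$. The universal family is a $\mathbb P^1$-bundle $\pi:\mathcal U_x\to\mathcal L_x$. It has a section $\Sigma$ that the evaluation map $e:\mathcal U_x\to X$ contracts to $x$. Let
$$\Gamma_r(X)\in H^{2(n+1-r)}(X)$$
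be the Poincaré dual of $e_*[\mathcal U_x]$.

These moduli spaces are compact and unobstructed, so they compute the genus zero Gromov–Witten invariants, whose algebraic and symplectic versions agree by [Si]:
$$\int_Xa\,\Gamma_r(X)=\sum_{h\beta=1,\ -K_X\beta=r}\langle h,a,\mathrm{pt}\rangle_\beta .\tag{0.2.1}$$
In particular $\Gamma_r(X)$ does not depend on $x$. Both sides vanish for $r\le1$.

**Definition.** The pair $(X,L)$ has *property $(P_r)$* if $\Gamma_r(X)\notin h\,H^*(X)$.

By Poincaré duality, $(P_r)$ means that there is a class
$$a\in H^{2r-2}(X)\quad\text{with}\quad ha=0,\qquad\int_Xa\,\Gamma_r(X)=1.\tag{0.2.2}$$
It implies that $X$ is covered by $r$-lines. By the hard Lefschetz theorem it also implies
$$2r\ge n+2.\tag{0.2.3}$$

**Lemma 0.3.** *Let $n\geq 2$ and let $Y$ be a general member of a positive dimensional subsystem of $|L|$. If $Y$ is smooth and $r\ge3$, then $\Gamma_r(X)|_Y=\Gamma_{r-1}(Y)$.*

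*Proof.* A general point $x\in Y$ is general in $X$. The pull-back to $\mathcal U_x$ of the equation of $Y$ vanishes on $\Sigma$. The residual section has degree zero on the fibres of $\pi$, so it comes from $\mathcal L_x$. Its zero scheme there is the space of $(r-1)$-lines of $Y$ through $x$, which is smooth of dimension $r-3$.

Thus $e^*Y$ is the sum of $\Sigma$ and the universal family of these lines. Push this equality forward to the homology of $Y$. The divisor $\Sigma$ contributes nothing, since it has positive dimension and is contracted. $\square$

**(0.4)** Let $Y$ be a compact connected symplectic manifold with integral symplectic class $h$. The quantum product on $H^*(Y)((t))$ is
$$u*v=uv+\sum_{d\ge1}(u*v)_d\,t^d,\qquad\int_Y(u*v)_d\,w=\sum_{h\beta=d}\langle u,v,w\rangle_\beta .$$

Let $p:P\to S^2$ be a fibre bundle with a closed $2$-form $\Omega$ which is symplectic on the fibres, one fibre being $Y$. Let $H\in H^2(P,\mathbb Z)$ restrict to $h$. Fix an orientation of $S^2$. An almost complex structure on $P$ is *admissible* if it makes $p$ holomorphic for that orientation and is $\Omega$-compatible on the fibres.

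For a class $\sigma\in H_2(P,\mathbb Z)$ of degree one over $S^2$, define $a_\sigma\in H^*(Y)$ by $\int_Ya_\sigma u=\langle i_*u\rangle^P_\sigma$, where $i:Y\to P$ is the inclusion. This Gromov–Witten invariant can be computed with any admissible structure. Let $S^+$ and $S^-$ be the series $\sum_\sigma a_\sigma t^{H\sigma}$ for the two orientations. Then
$$S^+*S^-=1.\tag{0.4.1}$$

This is the multiplicativity of the Seidel representation [Se], proved for arbitrary compact symplectic manifolds by McDuff [Mc]; see also [MT, §2]. Indeed the two orientations correspond to a Hamiltonian loop and its inverse. Using $H$ instead of the coupling class multiplies their Seidel elements by opposite powers of $t$.

If $c_1(Y)$ is a positive multiple of $h$, the product $*$ and the series $S^\pm$ are defined on integral cohomology modulo torsion [MS, Ch. 11], [BJ, §3].

## 1. Pencils without singular members

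In this section $n\ge2$ and $s_0,s_1\in H^0(X,L)$ span a smooth pencil. Its base locus $B$ is smooth of codimension two. Let $P$ be the blowing up of $X$ along $B$, with exceptional divisor $E=B\times\mathbb P^1$. The pencil defines a smooth morphism $p:P\to\mathbb P^1$.

Choose a hermitian metric on $L$ with positive Chern form, and let $\omega$ be the pull-back of this form to $P$. Its class $H$ is the pull-back of $h$. Let $\eta$ be the pull-back by $p$ of the Fubini–Study form of volume one. We regard real $(1,1)$-forms as hermitian forms.

**Lemma 1.1.** *The class $H-\frac32[\eta]$ contains a closed real $(1,1)$-form $\Omega$ which is positive on the fibres of $p$ and has signature $(n-1,1)$ at every point.*

*Proof.* Write $dd^c=\frac i{2\pi}\partial\bar\partial$ and put $\varphi=-\log(\|s_0\|^2+\|s_1\|^2)$. This function tends to $+\infty$ along $E$, and $dd^c\varphi=\omega-\eta$ on $P\setminus E$. We claim:

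(1.1.1) There is a number $T$ such that every point of $P\setminus E$ with $\varphi\ge T$ has a tangent vector $v$ with $\partial\varphi(v)=0$ and $\omega(v)<\eta(v)$.

Near a point of $E$ take coordinates $(u,w,z_1,\dots,z_{n-2})$ in which $p=w$ and the blowing up is $(u,w,z)\mapsto(u,uw,z)$. Then $\varphi=-\log|u|^2-g$ with $g$ smooth. The vector field
$$v=\partial_w-\frac{\partial_wg}{1+u\,\partial_ug}\,u\,\partial_u$$
is smooth near $E$ and satisfies $\partial\varphi(v)=0$. On $E$ it equals $\partial_w$, so that $\omega(v)=0<\eta(v)$. Continuity and the compactness of $E$ give (1.1.1).

Since $p$ is a submersion and $P$ is compact, there is $C>0$ such that every point has a tangent vector $v$ with $\eta(v)>0$ and $\omega(v)\le C\eta(v)$. Fix $0<\varepsilon<1$ with $\varepsilon C<\frac12$. Take a smooth convex function $\chi$ with $\chi'=\varepsilon$ on $(-\infty,T]$ and $\chi'=1$ on $[T+1,\infty)$.

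The function $\chi(\varphi)-\varphi$ is constant near $E$. Therefore
$$\Omega=\omega-\tfrac32\eta+dd^c\bigl(\chi(\varphi)-\varphi\bigr)$$
is a smooth form on $P$ in the required class. Off $E$ it reads
$$\Omega=\chi'(\varphi)(\omega-\eta)+\chi''(\varphi)\tfrac i{2\pi}\partial\varphi\wedge\bar\partial\varphi-\tfrac12\eta .$$
It is positive on the fibres, where $\omega$ is positive and $\eta$ vanishes.

It remains to find a negative vector at each point. On $E$ take $\partial_w$. Where $\varphi\ge T$ take the vector of (1.1.1). Where $\varphi\le T$ take $v$ with $\eta(v)>0$ and $\omega(v)\le C\eta(v)$, which gives $\Omega(v)\le(\varepsilon C-\frac12)\eta(v)<0$. $\square$

**Proposition 1.2.** *Let $Y$ be a member of the pencil. There is $a\in H^*(Y)$ such that*
$$ha=0,\qquad\sum_{r\ge2}\int_Ya\,\Gamma_r(Y)=1.$$
*If $-K_Y$ is a positive multiple of $L$, then $a$ can be chosen integral.*

*Proof.* We apply (0.4) to the form $\Omega$ of Lemma 1.1. It restricts to a Kähler form of class $h$ on $Y$.

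For the complex orientation of $\mathbb P^1$, the complex structure $J$ of $P$ is admissible. The class $H$ is nef, and the only irreducible curves of $H$-degree zero are the sections $\{b\}\times\mathbb P^1$ with $b\in B$. Their normal bundle is $\mathcal O^{\oplus(n-2)}\oplus\mathcal O(-1)$, so they are unobstructed. They cut out the divisor $B$ on $Y$. Hence
$$S^+=h+c_1t+c_2t^2+\cdots\tag{1.2.1}$$
for some classes $c_i\in H^*(Y)$.

For the opposite orientation, split $TP$ into the vertical bundle and its $\Omega$-orthogonal complement. Both summands are $J$-invariant, and $\Omega$ is negative on the second. Let $J^-$ be $J$ on the first summand and $-J$ on the second. Then $J^-$ is admissible, and it is compatible with $\Omega$ on the whole of $TP$.

Let $\sigma$ be the class of a $J^-$-holomorphic stable map of degree one over the reversed sphere. Then $\int_\sigma\eta=-1$, so
$$0<\int_\sigma\Omega=H\sigma+\tfrac32 .$$
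Thus $H\sigma\ge-1$, and
$$S^-=a\,t^{-1}+a_0+a_1t+\cdots.\tag{1.2.2}$$

The coefficients of $t^{-1}$ and $t^0$ in (0.4.1) now give
$$ha=0,\qquad ha_0+c_1a+(h*a)_1=1.$$
Since $h\ne0$, the first equation shows that $a$ has no component in $H^0(Y)$. The $H^0$-component of the second equation is therefore $\sum_{h\beta=1}\langle h,a,\mathrm{pt}\rangle_\beta=1$. We conclude by (0.2.1). Integrality follows from the last statement of (0.4). $\square$

**Corollary 1.3.** *Let $n\ge2$ and $k=\operatorname{def}(X,L)>0$. Then:*

(1.3.1) *$(X,L)$ has property $(P_r)$ for some $r$ with $2r\ge n+k+2$;*

(1.3.2) *if moreover $-K_X=rL$, the class in (0.2.2) can be chosen integral.*

*Proof.* Suppose first that $k<n$. General elements of a smooth system of dimension $k$ give a chain $X\supset X_1\supset\dots\supset X_k$ as in (0.1). The manifold $X_k$ belongs to a smooth pencil on $X_{k-1}$. By Proposition 1.2 it has property $(P_{r'})$ for some $r'\ge2$, and $2r'\ge n-k+2$ by (0.2.3).

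Put $r=r'+k$. By Lemma 0.3, $\Gamma_r(X)$ restricts to $\Gamma_{r'}(X_k)$, so it is not divisible by $h$. This proves (1.3.1) for $k<n$. If $k=n$, a smooth subsystem of dimension $n-1$ gives $2r\ge2n+1$, hence $2r\ge2n+2$.

For (1.3.2), let $i:Y\to X$ be a general member of a smooth pencil. Then $-K_Y=(r-1)L$, so only $\Gamma_{r-1}(Y)$ contributes in Proposition 1.2. Take the component of degree $2r-4$ of the integral class given there. By Lemma 0.3, its image under $i_*$ satisfies (0.2.2). $\square$

## 2. The nef value morphism

We now derive the consequences of $(P_r)$. The first is essentially contained in [BSW], and we include its short proof.

**Proposition 2.1.** *Suppose that $X$ contains a free $r$-line $\ell$ with $2r\ge n+3$. Then $\tau=r$, and the nef value morphism is the contraction of the extremal ray spanned by $\ell$. Its general fibre $F$ satisfies $-K_F=rL$ and $\operatorname{Pic}(F)=\mathbb ZL$.*

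*Proof.* The deformations of $\ell$ form a proper covering family. Those through any given point $y$ sweep out a closed set $C_y$ of dimension at least $r-1$ at $y$. Every curve in $C_y$ is numerically proportional to $\ell$ [Ko, II.4.21, IV.2.6].

Let $R$ be an extremal ray with $(K_X+rL)R\le0$. Its length is at least $r$. By the Ionescu–Wiśniewski inequality [W], a component $G$ of a nontrivial fibre of its contraction has dimension at least $r-1$. For $y\in G$ we get
$$\dim(C_y\cap G)\ge2r-2-n\ge1,$$
so $R$ is spanned by $\ell$. By the cone theorem, $K_X+rL$ is nef and vanishes on exactly this ray of $\overline{NE}(X)$.

The general fibre $F$ is covered by $r$-lines, and $K_F+rL$ is trivial. The same argument applied to $F$ shows that $\overline{NE}(F)$ is a ray. Finally, the Picard group of a Fano manifold has no torsion, and $L$ has degree one on lines. $\square$

The next statement extends the periodicity of Betti numbers found in [BJ, Cor. B].

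**Proposition 2.2.** *Suppose that $(X,L)$ has property $(P_r)$ and that $K_X+rL$ is nef. Put $m=n+1-r$ and $Q(y)=\sum_i\dim\bigl(H^i(X)/hH^{i-2}(X)\bigr)y^i$. Then*
$$\sum_ib_i(X)y^i=(1+y^2+\dots+y^{2r-2})\,Q(y).\tag{2.2.1}$$
*In particular $Q$ is palindromic of degree $2m$, and $b_{2m}(X)=b_{2m-2}(X)+1$.*

*Proof.* In the quantum product keep only the classes $\beta$ with $(K_X+rL)\beta=0$. By nefness, a sum of effective classes satisfies this condition if and only if every summand does. We therefore obtain an associative, graded commutative product on $A=H^*(X)[t]$, with $\deg t=2r$.

For $a$ as in (0.2.2), the grading and (0.2.1) give
$$h*a=t.\tag{2.2.2}$$
Hence $h$ is not a zero divisor in $A$, and $A/(h*A)=H^*(X)/hH^*(X)$. Comparing Hilbert series gives (2.2.1).

Poincaré duality then shows that $Q$ is palindromic of degree $2m$. We have $2m\le n$ by (0.2.3). For $i\le n$ the coefficient of $y^i$ in $Q$ is $b_i-b_{i-2}$ by hard Lefschetz, which gives the last formula. $\square$

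**Theorem 2.3.** *Let $(X,L)$ be a polarized manifold with $n\ge2$ and $k=\operatorname{def}(X,L)>0$. Then:*

(2.3.1) *the nef value $\tau$ is an integer, $2\tau\ge n+k+2$, and $X$ is covered by $\tau$-lines;*

(2.3.2) *the nef value morphism $f:X\to Z$ contracts the extremal ray spanned by these lines, and its general fibre $F$ is a Fano manifold with $\operatorname{Pic}(F)=\mathbb ZL$ and $-K_F=\tau L$;*

(2.3.3) *both $X$ and $F$ have property $(P_\tau)$, so their Poincaré polynomials are divisible by that of $\mathbb P^{\tau-1}$.*

*Proof.* Corollary 1.3 and Proposition 2.1 give (2.3.1), (2.3.2) and property $(P_\tau)$ for $X$.

Every $\tau$-line is contracted by $f$. Hence $\Gamma_\tau(X)=i_*\Gamma_\tau(F)$, where $i:F\to X$ is the inclusion. By the projection formula, $\Gamma_\tau(F)$ is not divisible by $h$. Now apply Proposition 2.2. $\square$

For spanned line bundles there is a converse. The last step of the proof is Landman's vanishing cycle argument, recalled in [LM1, (8.3)].

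**Proposition 2.4.** *Let $n\geq 2$ and let $L$ be spanned. If $(X,L)$ has property $(P_r)$ with $2r\ge n+3$, then $\operatorname{def}(X,L)=2r-n-2$.*

*Proof.* Put $k=\operatorname{def}(X,L)\geq 0$ and $m=n+1-r$, so that $2r-n-2=n-2m$. Proposition 2.1 gives $r=\tau$, and Theorem 2.3 gives $k\le n-2m$. If $m=0$, then $X=F$ and $(X,L)=(\mathbb P^n,\mathcal O(1))$ by the Kobayashi–Ochiai theorem. So assume $m\ge1$ and, for a contradiction, $k<n-2m$.

Take general sections $s_1,\dots,s_{k+2}$, spanning a space $W$. Let $X_j$ be the transversal intersection of the first $j$ of them. The system $|W|$ has finitely many singular members, and at least one.

The set of pairs $(x,[s])\in X\times|W|$ with $j_1(s)(x)=0$ is the nonempty zero locus of a section of a bundle of rank $n+1$. It thus has dimension at least $k$. Consequently some member of $|W|$ has a singular locus of dimension at least $k$, which must meet $X_k$. We obtain:

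(2.4.1) The pencil spanned by $s_{k+1},s_{k+2}$ on $X_k$ has a singular member.

The singular loci in this pencil miss the base locus $X_{k+2}$, so they are finite by ampleness.

Let $j\le\min\{k+2,n-2m\}$. Restriction from $X$ to $X_j$ is bijective on $H^i$ for $i<2m$ and injective on $H^{2m}$. By Lemma 0.3, $X_j$ therefore has property $(P_{r-j})$. Also $K_{X_j}+(r-j)L$ is nef, so Proposition 2.2 applies to $X_j$ with the same $m$. The polynomial $Q$ is also the same: its lower coefficients agree by the Lefschetz theorem, and its top coefficient is $1$.

Suppose that $k+2\le n-2m$. The topological Euler characteristics are $\chi(X_j)=(r-j)Q(-1)$, so
$$\chi(X_k)-2\chi(X_{k+1})+\chi(X_{k+2})=0.$$
Up to sign, the left side is the sum of the Milnor numbers of the singular points in the pencil. This contradicts (2.4.1).

Suppose that $k+1=n-2m$. A smooth member $Y$ of the pencil has dimension $2m$, and $b_{2m}(Y)=b_{2m}(X_k)$. Hence the surjection $H_{2m}(Y)\to H_{2m}(X_k)$ is injective. But if $Y$ is close to a singular member, its Milnor fibre contains a vanishing sphere. This sphere has self-intersection $\pm2$ in $Y$ and lies in a ball of $X_k$, again a contradiction. $\square$

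Applying this to $X$ and to $F$ gives the following.

**Corollary 2.5.** *In Theorem 2.3 assume that $L$ is spanned. Then $2\tau=n+k+2$ and $\operatorname{def}(F,L)=k+\dim Z$. In particular $n-k$ is even.*

**Example 2.6.** Without spannedness the inequality in (2.3.1) can be strict. Fix $1\le j\le n-2$. On an elliptic curve $C$ choose points $p_1,\dots,p_n$ with $p_1=\dots=p_j$ and no other coincidences. Let $(X,L)$ be the scroll defined by $\mathcal E=\bigoplus\mathcal O_C(p_i)$. Then $\tau=n$ and $|L|=\mathbb P^{n-1}$.

A member of $|L|$ is singular exactly when the corresponding section of $\mathcal E$ has a zero. So the discriminant locus consists of a $\mathbb P^{j-1}$ and $n-j$ points, and $\operatorname{def}(X,L)=n-1-j$. In particular the value $n-3$, excluded in [LM2] for spanned bundles, occurs for ample ones.

## 3. Large defect and scrolls

We first treat the case in which $F$ is a projective space. For very ample $L$ a result of this kind is due to Ein [E2].

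**Lemma 3.1.** *Let $(X,L)$ be a polarized manifold and let $f:X\to Z$ be the contraction of an extremal ray, with general fibre $(\mathbb P^d,\mathcal O(1))$. Assume that $d\ge m=\dim Z$ and that $f^*f_*L\to L$ is surjective. Then $Z$ is smooth and $(X,L)$ is a scroll over $Z$.*

*Proof.* After twisting by the pull-back of a sufficiently ample bundle on $Z$, we may assume that $L$ defines a finite morphism $\phi:X\to\mathbb P^N$. It embeds the general fibre of $f$ as a linear space.

Let $T$ be the normalization of the closed graph of the resulting map $Z\dashrightarrow\mathbb G(d,N)$. Let $X'\to T$ be the pull-back of the universal $\mathbb P^d$-bundle. The birational map $\mu:X'\dashrightarrow X$ is a morphism, because $\phi\mu$ is a morphism, $\phi$ is finite and $X'$ is normal. It embeds every fibre of $X'\to T$.

Suppose that $\mu$ is not an isomorphism. Since $X$ is smooth, $\mu$ has an exceptional prime divisor $\Delta$. This divisor does not dominate $T$, so it is a union of fibres. Let $x$ be a general point of $G=\mu(\Delta)$. Then $\phi$ embeds an analytic neighbourhood of $x$ in $G$.

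The fibre of $\Delta$ over $x$ has positive dimension and maps finitely to $\mathbb G(d,N)$. Hence there are two embedded fibres $F_1,F_2\subset G$ through $x$ with $\phi(F_1)\ne\phi(F_2)$.

The map $\phi$ identifies the scheme $F_1\cap F_2$ with a closed subscheme of the linear space $\Lambda=\phi(F_1)\cap\phi(F_2)$. By the choice of $x$, this subscheme contains a neighbourhood of $\phi(x)$ in $\Lambda$, so it equals $\Lambda$. Write $\dim\Lambda=d-c$. Then $1\le c\le m$, because $F_1$ has codimension $m$ in $X$.

The normal bundle of $F_1$ has trivial Chern classes, as does that of a general fibre. The excess intersection formula [Fu, Prop. 6.1] gives
$$F_1\cdot F_2\cdot h^{d-m}=\int_\Lambda h^{d-m}(1+h)^{-c}=\binom{-c}{m-c}\ne0.$$
This is impossible, since $F_1$ and $F_2$ are homologous to two disjoint general fibres.

So $X=X'$ and $T$ is smooth. Every curve contracted by $f$ is numerically proportional to a line in a fibre, and is therefore contracted by $X\to T$. Thus $T\to Z$ is finite and birational, hence an isomorphism. $\square$

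**Proposition 3.2.** *Let $n\geq 2$, let $L$ be spanned and let $\operatorname{Pic}(X)=\mathbb ZL$. If $k=\operatorname{def}(X,L)>0$ and $X\ne\mathbb P^n$, then $2k\le n-2$.*

*Proof.* By Theorem 2.3 and Corollary 2.5 we can write $n=2m+k$ and $-K_X=\tau L$, with $\tau=m+k+1$. We have $m\ge1$ by the Kobayashi–Ochiai theorem. Suppose that $2k\ge n-1$, that is,
$$2m-2\le k-1.\tag{3.2.1}$$

By (1.3.2) there is an integral class $a$ satisfying (0.2.2). Work in the integral quantum cohomology of $X$, where $\deg t=2\tau$ and $h*a=t$. The coefficient of $t^j$ in $a^{*(k+1)}$ has degree $2m+2(k-j)\tau$. Since $m<\tau$ and $m+\tau>n$, only $j=k$ contributes. Thus $a^{*(k+1)}=b\,t^k$ for an integral class $b$ of degree $2m$.

Multiplying by $h^{*k}$ gives $a=h^{*k}*b$. There are no quantum corrections in degrees below $2\tau$, so $a=h^kb$ and
$$\int_Xh^kb\,\Gamma_\tau(X)=1.\tag{3.2.2}$$

Let $\phi:X\to\mathbb P^N$ be defined by $|L|$, and let $x$ be a general point. The map $\phi$ embeds a neighbourhood of $x$, and it sends each line isomorphically onto a line of $\mathbb P^N$. Hence a line through $x$ is determined by its tangent direction there.

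The normal bundle $N$ of such a line injects into $\mathcal O(1)^{\oplus(N-1)}$, so $H^0(N(-2))=0$. This space is the kernel of the differential of the tangent map $\mathcal L_x\to\mathbb P^{n-1}$. The tangent map is therefore an embedding.

Its image has pure dimension $m+k-1\ge(n-1)/2$, so it is connected. Let $\psi$ be the hyperplane class. Larsen's theorem [La] says that, for a smooth $M\subset\mathbb P^{n-1}$, restriction is bijective on integral cohomology in degrees at most $2\dim M-(n-1)$. For $M=\mathcal L_x$ this bound is $k-1$. By (3.2.1),
$$H^{2m-2}(\mathcal L_x,\mathbb Z)=\mathbb Z\psi^{m-1}.\tag{3.2.3}$$

Put $\xi=e^*h$ on $\mathcal U_x$. The section $\Sigma$ has normal bundle of class $-\psi$, and $\xi|_\Sigma=0$. Thus $\xi=[\Sigma]+\pi^*\psi$ and $\xi^2=\xi\,\pi^*\psi$.

The class $e^*b$ also vanishes on $\Sigma$. By the projective bundle formula and (3.2.3), $e^*b=\lambda\,\xi\,\pi^*\psi^{m-1}$ with $\lambda\in\mathbb Z$. Now (3.2.2) becomes
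$$1=\lambda\int_{\mathcal L_x}\psi^{m+k-1}=\lambda\deg\mathcal L_x .$$
So $\mathcal L_x$ is a linear space of codimension $m\geq1$.

On a Fano manifold of Picard number one, however, a smooth variety of minimal rational tangents of dimension greater than $(n-3)/2$ is linearly nondegenerate [Hw, Thm. 2.5]. This is a contradiction. $\square$

**Theorem 3.3.** *Let $L$ be ample and spanned, with $n\ge2$ and $k=\operatorname{def}(X,L)>0$. Let $f:X\to Z$ be the nef value morphism. Then either $Z$ is smooth of dimension $(n-k)/2$ and $(X,L)$ is a scroll over $Z$, or*
$$2k\le n-2-3\dim Z.$$
*In particular, $(X,L)$ is a scroll whenever $2k\ge n-1$.*

*Proof.* By Corollary 2.5 the general fibre $F$ has defect $k+\dim Z$. If $F$ is a projective space, this number equals $n-\dim Z$, and Lemma 3.1 applies. Otherwise Proposition 3.2 gives $2(k+\dim Z)\le n-\dim Z-2$. $\square$

Equality holds for $\mathbb G(1,4)$, for $\mathbb G(1,4)\times\mathbb P^1$ and for the spinor variety $\mathbb S_{10}\subset\mathbb P^{15}$.

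## 4. Classification for $\operatorname{def}(X,L)\ge n-7$

We return to an arbitrary ample line bundle. Three known results will be used.

(4.0.1) Let $F$ be a manifold with $\operatorname{Pic}(F)=\mathbb ZL$, $-K_F=(\dim F-1)L$ and $\dim F\ge5$. Then $F$ is a weighted complete intersection, or $\mathbb G(1,4)\subset\mathbb P^9$, or a hyperplane section of the latter [Fj, Thm. 8.11].

(4.0.2) If instead $-K_F=(\dim F-2)L$ and $\dim F\ge7$, then $F$ is a weighted complete intersection, or a linear section of $\mathbb S_{10}\subset\mathbb P^{15}$ or of $\mathbb G(1,5)\subset\mathbb P^{14}$ [Mu], [Me].

(4.0.3) Let $f$ be a contraction of a manifold supported by $K_X+\tau L$, with $L$ ample. If all its fibres have dimension less than $\tau+1$, then $f^*f_*L\to L$ is surjective [AW, Thm. 5.1].

Recall also that a smooth weighted complete intersection has the Betti numbers of projective space below the middle degree.

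**Theorem 4.1.** *Let $(X,L)$ be a polarized manifold with $n\ge2$ and $k=\operatorname{def}(X,L)\ge\max\{1,n-7\}$. Then one of the following holds:*

(4.1.1) *$(X,L)$ is a scroll over a smooth variety of dimension at most $(n-k)/2$;*

(4.1.2) *$(X,L)$ is $\mathbb G(1,4)\subset\mathbb P^9$ or a smooth hyperplane section of it, and $k=n-4$;*

(4.1.3) *$n=7$, $k=1$, and the nef value morphism maps $X$ onto a smooth curve with general fibre $\mathbb G(1,4)\subset\mathbb P^9$;*

(4.1.4) *$(X,L)$ is a smooth linear section of $\mathbb S_{10}\subset\mathbb P^{15}$ with $7\le n\le10$, and $k=n-6$.*

*Proof.* Let $f:X\to Z$ and $F$ be as in Theorem 2.3. Put
$$z=\dim Z,\qquad m=n+1-\tau,\qquad m_F=\dim F+1-\tau=m-z.$$
Then (2.3.1) gives
$$0\le m_F\le m\le\frac{n-k}2<4,\qquad\dim F\ge2m_F+k+z.\tag{4.1.5}$$
By (2.3.3), Proposition 2.2 applies to $F$.

*Case $m_F=0$.* Then $(F,L)=(\mathbb P^{n-m},\mathcal O(1))$ and $z=m\le3$. If $z\le1$, all fibres have dimension $\tau-1$.

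If $z\ge2$, no fibre contains a divisor of $X$. Indeed such a divisor would have degree zero on the contracted ray. It would then be the pull-back of a Cartier divisor of $Z$ supported at a point, which is impossible. So all fibres have dimension at most $n-2\le\tau$.

In both situations (4.0.3) and Lemma 3.1 give (4.1.1).

*Case $m_F=1$.* Proposition 2.2 gives $b_2(F)=2$, contradicting (2.3.2).

*Case $m_F=2$.* Here $\dim F\ge5$ and $b_4(F)=2$, so $F$ is not a weighted complete intersection. By (4.0.1) it is $\mathbb G(1,4)$ or a hyperplane section of it. Then (4.1.5) gives $k+z\le\dim F-4\le2$. If $z=0$ we obtain (4.1.2), and if $z=1$ we obtain (4.1.3).

*Case $m_F=3$.* Here $X=F$ and $n\ge7$. The polynomial $Q$ is palindromic of degree $6$, so
$$b_4-b_2=b_2-b_0=0,\qquad b_6=b_4+1.$$
Thus $b_4=1$ and $b_6=2$. The first equality excludes the sections of $\mathbb G(1,5)$, which have $b_4=2$. The second excludes weighted complete intersections. By (4.0.2) we obtain (4.1.4).

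In (4.1.2) and (4.1.4) the bundle $L$ is very ample, and the values of the defect are the classical ones [E1], [E2]. $\square$

All four cases occur, (4.1.3) for instance with $\mathbb G(1,4)\times\mathbb P^1$. The table compares Theorem 4.1 and Corollary 2.5 with [LM2], always for $k>0$. Here $Z$ denotes the base of a scroll.

| $k$ | $L$ spanned, [LM2] | $L$ spanned | $L$ ample |
|---|---|---|---|
| $n$ | $\mathbb P^n$ | $\mathbb P^n$ | $\mathbb P^n$ |
| $n-1$ | none | none | none |
| $n-2$ | scroll, $\dim Z=1$ | scroll, $\dim Z=1$ | scroll, $\dim Z=1$ |
| $n-3$ | none | none | scroll, $\dim Z=1$ |
| $n-4$ | (4.1.2), if $\operatorname{Pic}X=\mathbb Z$ | scroll, $\dim Z=2$; (4.1.2) | scroll, $\dim Z\le2$; (4.1.2) |
| $n-5$ | not treated | none | scroll, $\dim Z\le2$ |
| $n-6$ | not treated | scroll, $\dim Z=3$; (4.1.3); (4.1.4) | scroll, $\dim Z\le3$; (4.1.3); (4.1.4) |
| $n-7$ | not treated | none | scroll, $\dim Z\le3$ |
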